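\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\Ex{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\cB{\mathcal{B}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cK{\mathcal{K}}
\newcommand\cO{\mathcal{O}}
\newcommand\cW{\mathcal{W}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\fg{\mathfrak{g}}
\newcommand\eps{\varepsilon}
\newcommand{\term}[1]{\textbf{#1}}

\title[Random flux on a strip]{Random flux on a strip: localization and the even--odd effect}
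\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We consider the discrete magnetic Laplacian on a strip of width
  $W\geq2$, with no potential and with independent, identically
  distributed fluxes through the plaquettes.  For every law of the
  flux other than a point mass, we prove that the spectrum is almost
  surely pure point and that all eigenfunctions decay exponentially.
  The smallest non-negative Lyapunov exponent vanishes exactly when
  the energy is zero and $W$ is odd.  This establishes the even--odd
  effect predicted for the model in the physics literature.

  The parity is also visible in the dynamics.  If the flux has a
  bounded density, then exponential dynamical localization holds on the
  whole spectrum if and only if $W$ is even.
\end{abstract}

\maketitle

\section*{Introduction}

A quantum particle confined to a strip is localized by an arbitrarily
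weak random potential.  For the Anderson model on
$\Z\times\{1,\ldots,W\}$, Goldsheid and Margulis \cite{GM} showed that
no Lyapunov exponent vanishes, and Klein, Lacroix and Speis \cite{KLS}
proved localization even for singular distributions.  Macera and Sodin
\cite{MS} gave a short proof that covers a large class of real block
Jacobi matrices.  All these results use a random potential that can be
changed by a matrix of rank one.

Much less is known when the disorder is purely magnetic.  In the
\term{random flux model} there is no potential, all hopping amplitudes
have modulus one, and the fluxes through the plaquettes are
independent and identically distributed.  On $\Z^2$, Lifshitz tails
were found by Nakamura \cite{Nak}.  Localization was proved by Klopp,
Nakamura, Nakano and Nomura \cite{KNNN} for a variant with paired
fluxes, and by Erd\H{o}s and Hasler \cite{EH} under regularity and
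support assumptions on the law of the flux.  Both results are confined
to the edges of the spectrum.

On strips, physicists have had a complete conjectural picture since
the 1990s.  All states should be localized, and the localization
length should be finite except at the center of the band when $W$ is
odd.  This \term{even--odd effect} was found by Miller and Wang
\cite{MW}.  Mudry, Brouwer and Furusaki \cite{MBF} studied it
numerically and through a Fokker--Planck equation for a chiral random
matrix model of the wire; see also \cite{BMSA}.  The closest rigorous
results \cite{LSS,Sha} concern models in which whole matrix blocks are
random, with a law spread over a large matrix group.  In the random
flux model a column carries only $W-1$ random numbers, and each of
them may take only two values.  As far as we know, neither
localization at all energies nor positivity of the exponents has been
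proved for this model on strips of arbitrary width.  We prove both
here, together with the predicted exception.

Let us fix the model.  Let $\mu$ be a probability measure on
$\R/2\pi\Z$, and let the fluxes $B_{n,j}$, $n\in\Z$, $1\leq j\leq W-1$,
be independent with law $\mu$.  Up to a gauge transformation, the
operator acts on $\ell^2(\Z;\C^W)$ by
\begin{equation}
  \label{eq:H}
  (H\psi)_n = D_n^*\psi_{n+1} + D_{n-1}\psi_{n-1} + A\psi_n,
\end{equation}
where $A$ is the adjacency matrix of the path $\{1,\ldots,W\}$ and
\begin{equation}
  \label{eq:D}
  D_n = \diag\left(1,\ e^{iB_{n,1}},\ e^{i(B_{n,1}+B_{n,2})},\
    \ldots,\ e^{i(B_{n,1}+\cdots+B_{n,W-1})}\right).
\end{equation}
The spectrum lies in $[-4,4]$, and the \term{band center} is $E=0$.

The proof has an algebraic part and an analytic part.  Changing one
flux produces a unipotent element in the group generated by the
transfer matrices.  These elements respect the splitting of the strip
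into two sublattices, and they generate a copy of $\mathfrak{sl}(W)$.
At $E=0$ this determines the structure of the Lyapunov spectrum.  For
$E\neq0$ one further conjugation mixes the sublattices, with a
coefficient equal to $E$, so there are no other exceptional energies.
In the analytic part we pass from exponents to localization, following
the scheme of Jitomirskaya and Zhu \cite{JZ} and of \cite{MS}.  The
group shrinks abruptly at $E=0$, so estimates that are uniform across
the band center need a separate argument.

Our constants depend on $W$, and we make no claim about the model on
$\Z^2$.

\section{Main results in the simplified form}

For an operator $X$ on $\ell^2(\Z;\C^W)$ we write $X_{xy}$ for its
$W\times W$ blocks.  The equation $H\psi=E\psi$ with real $E$ has
Lyapunov exponents $\pm\gamma_1(E),\ldots,\pm\gamma_W(E)$, where
$\gamma_1\geq\cdots\geq\gamma_W\geq0$; see
Definition~\ref{def:exponents}.  The number $1/\gamma_W(E)$ is the
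\term{localization length}.  For the most studied version of the model
our results read as follows.

\begin{theorem}[Main Theorem for uniform flux]
  \label{thm:simple}
  Let $W\geq2$ and let the fluxes be uniformly distributed.  Then
  \begin{enumerate}
  \item $\gamma_W(E)=0$ if and only if $E=0$ and $W$ is odd,
  \item almost surely, $H$ has pure point spectrum and all its
    eigenfunctions decay exponentially,
  \item the bound
    \begin{equation*}
      \Ex\,\sup_{t\in\R}\big\|(e^{-itH})_{xy}\big\| \leq Ce^{-c|x-y|},
      \qquad x,y\in\Z,
    \end{equation*}
    holds with some $C,c>0$ if and only if $W$ is even.
  \end{enumerate}
\end{theorem}

This is a special case of Theorem~\ref{thm:main} in
Section~\ref{sec:main}, which allows singular laws and also gives the
multiplicities of the exponents.

\section{Transfer matrices and exterior powers}

\subsection{Transfer matrices}

For $W\times W$ matrices $X$ and $D$ put
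\begin{equation*}
  U(X)=\begin{pmatrix}0&X\\0&0\end{pmatrix},\quad
  L(X)=\begin{pmatrix}0&0\\X&0\end{pmatrix},\quad
  \widehat D=\begin{pmatrix}D&0\\0&D\end{pmatrix},\quad
  J=\begin{pmatrix}0&-I\\I&0\end{pmatrix}.
\end{equation*}
In terms of $\Psi_n=(\psi_n,D_{n-1}\psi_{n-1})\in\C^{2W}$, the equation
$H\psi=E\psi$ becomes $\Psi_{n+1}=T_n\Psi_n$, where
\begin{equation}
  \label{eq:T}
  T_n=\widehat D_n T,\qquad
  T=\begin{pmatrix}E-A&-I\\I&0\end{pmatrix}
  =e^{U(E-A)}J=Je^{L(A-E)}.
\end{equation}
The matrices $T_n$ are independent and identically distributed.  We
call a value of $T_n$ \term{admissible} if all its fluxes lie in
$\supp\mu$.  We write $\Phi_{[a,b)}=T_{b-1}\cdots T_a$ and
$\Phi_N=\Phi_{[0,N)}$, and display the energy when necessary.

The energy is always real.  Then $T_n^*JT_n=J$, that is,
$T_n\in U(W,W)$.  The singular values of a matrix in this group
satisfy $s_{2W+1-j}=1/s_j$.

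\begin{definition}
  \label{def:exponents}
  The \term{Lyapunov exponents} $\gamma_1\geq\cdots\geq\gamma_{2W}$ are
  defined by
  \begin{equation*}
    S_k(E):=\gamma_1(E)+\cdots+\gamma_k(E)
    =\lim_{N\to\infty}\frac1N\,\Ex\log\big\|\Lambda^k\Phi_N(E)\big\|,
  \end{equation*}
  where $\Lambda^k$ denotes the $k$-th exterior power.
\end{definition}

For a $k$-vector $v$ we abbreviate $(\Lambda^k\Phi)v$ to $\Phi v$.

\subsection{Products of random matrices}

We use two classical theorems.  In both, $\nu$ is a compactly
supported probability measure on $GL(m,\C)$, and $M_N$ is a product of
$N$ independent matrices with law $\nu$.  Algebraic groups and Zariski
closures are always understood over $\R$.

\begin{theorem}[Guivarc'h--Raugi \cite{GR}, Goldsheid--Margulis
  \cite{GM}; see {\cite[Thm.~10.9]{BQ}}]
  \label{thm:GM}
  If the Zariski closure $G$ of the group generated by $\supp\nu$ is
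  reductive, then the Lyapunov vector of $\nu$ lies in the open Weyl
  chamber.  In particular, suppose that the Lie algebra of $G$ is
  $\fg_0$ or $\fg_0\oplus i\R I$.
  \begin{enumerate}
  \item If $\fg_0$ is $\mathfrak{sl}(W,\R)$, $\mathfrak{sl}(W,\C)$,
    $\mathfrak{sp}(2W,\R)$ or $\mathfrak{su}(W,W)$, in the defining
    representation, then the $m$ exponents are pairwise distinct.
  \item If $\fg_0=\mathfrak{sl}(2,\R)\oplus\mathfrak{sl}(2,\R)$, acting
    on $\C^2\oplus\C^2$, then no exponent is zero.
  \end{enumerate}
\end{theorem}

The group $G$ need not be connected; the passage to a subgroup of
finite index is explained in \cite[Chap.~5]{BQ}.

\begin{theorem}[Furstenberg--Kifer \cite{FK}]
  \label{thm:FK}
  Let $\lambda$ be the top exponent of $\nu$.  There is a subspace
  $\mathcal{L}\subset\C^m$, invariant under $\supp\nu$ and possibly
  zero, such that all exponents of the restriction to $\mathcal{L}$
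  are smaller than $\lambda$, and $N^{-1}\log\|M_Nv\|\to\lambda$ almost
  surely for every $v\notin\mathcal{L}$.
\end{theorem}

\subsection{A three-point inequality}

The next lemma takes the place of Green's function estimates.  It
involves only norms of transfer matrices, so no boundary conditions
have to be chosen.

\begin{lemma}
  \label{lem:three}
  For $\Phi_\pm\in U(W,W)$ and $v\in\C^{2W}$,
  \begin{multline*}
    \|\Lambda^W(\Phi_+\Phi_-)\|\,\|v\|
    \leq \|\Lambda^{W-1}\Phi_+\|\,\|\Lambda^W\Phi_-\|\,\|\Phi_+v\|\\
    +\|\Lambda^W\Phi_+\|\,\|\Lambda^{W-1}\Phi_-\|\,\|\Phi_-^{-1}v\|.
  \end{multline*}
\end{lemma}

\begin{proof}
  Let $a_v$ be exterior multiplication by $v$.  Then $\|a_v\|=\|v\|$,
  $a_va_v^*+a_v^*a_v=\|v\|^2$ and
  $(\Lambda^{k+1}\Phi)a_v=a_{\Phi v}(\Lambda^k\Phi)$.  Therefore
  \begin{equation*}
    \|v\|^2\Lambda^W(\Phi_+\Phi_-)
    =a_{\Phi_+v}(\Lambda^{W-1}\Phi_+)a_v^*(\Lambda^W\Phi_-)
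    +(\Lambda^W\Phi_+)a_v^*(\Lambda^{W+1}\Phi_-)a_{\Phi_-^{-1}v}.
  \end{equation*}
  Take norms and note that
  $\|\Lambda^{W+1}\Phi_-\|=\|\Lambda^{W-1}\Phi_-\|$, because
  $s_Ws_{W+1}=1$.
\end{proof}

\section{The main result}
\label{sec:main}

For a Borel set $K\subset\R$ define the \term{eigenfunction correlator}
\begin{equation*}
  Q(x,y;K)=\sup\big\{\|f(H)_{xy}\| \colon f \text{ Borel},\
  |f|\leq \mathbf{1}_K\big\}.
\end{equation*}

\begin{theorem}[Main Theorem for general flux]
  \label{thm:main}
  Let $W\geq2$ and suppose that $\mu$ is not a point mass.
  \begin{enumerate}
  \item \label{item:nonzero} If $E\neq0$, then $\gamma_W(E)>0$.
    Moreover, $\gamma_1(E)>\cdots>\gamma_W(E)$, unless $W=2$ and
    $\supp\mu=\{0,\pi\}$.
  \item \label{item:zero} At $E=0$ the $2W$ exponents are
    $\alpha_1>\cdots>\alpha_W$, each taken twice, where
    $\alpha_j=-\alpha_{W+1-j}$.  In particular, $\gamma_W(0)>0$ for
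    even $W$ and $\gamma_W(0)=0$ for odd $W$.
  \item \label{item:loc} For every compact $K\subset\R\setminus\{0\}$
    there are $C,c>0$ such that
    \begin{equation}
      \label{eq:EDL}
      \Ex\, Q(x,y;K)\leq Ce^{-c|x-y|},\qquad x,y\in\Z.
    \end{equation}
    Almost surely, $H$ has pure point spectrum and all its
    eigenfunctions decay exponentially.
  \item \label{item:even} If $W$ is even and $\mu$ has a bounded
    density, then \eqref{eq:EDL} holds with $K=\R$.
  \item \label{item:odd} If $W$ is odd, then for every $\eps>0$
    \begin{equation}
      \label{eq:deloc}
      \sum_{y\in\Z}e^{\eps|y|}\,
      \Ex\,\sup_{t\in\R}\big\|(e^{-itH})_{0y}\big\|=\infty.
    \end{equation}
  \end{enumerate}
\end{theorem}

\begin{remark}
  The hypothesis on $\mu$ cannot be weakened, since a point mass gives
  a periodic operator.  We expect part~\eqref{item:even} to hold
  without the assumption of a density, but we do not prove this.
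\end{remark}

\begin{remark}
  The vanishing of $\gamma_W(0)$ for odd $W$ follows from the
  sublattice symmetry alone, and this mechanism is known
  \cite{MW,MBF}.  The new content of parts~\eqref{item:nonzero} and
  \eqref{item:zero} is that no other zero exponents occur.
\end{remark}

\subsection{The group generated by the fluxes}

Let $\F=\R$ if $\supp\mu=\{0,\pi\}$, and $\F=\C$ otherwise.  Denote by
$e_{ij}$ the matrix units, and put $a[i,j]=ae_{ij}+\bar ae_{ji}$ for
$i\neq j$.  Let $\cO$ be the real span of the matrices $a[i,j]$ with
$a\in\F$ and $i-j$ odd.  It contains $A$ and is invariant under
conjugation by the matrices $D_n$.

Fix $b\in\supp\mu$.  Let $g=\widehat DT$ be the admissible matrix with
all fluxes equal to $b$.  Every admissible matrix has the form
$\widehat d\,g$ with a diagonal unitary $d$, and we denote the set of
these $d$ by $\Delta$.

\begin{lemma}
  \label{lem:odd}
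  Let $E\in\R$, and let $G$ be an algebraic group containing
  $\widehat d$, $g^{-1}\widehat dg$ and $g\widehat dg^{-1}$ for all
  $d\in\Delta$.  Then its Lie algebra $\fg$ contains $U(\cO)$ and
  $L(\cO)$.
\end{lemma}

\begin{proof}
  Let $\cX$ and $\cY$ be the real spaces of Hermitian matrices $X$ with
  $L(X)\in\fg$ and with $U(X)\in\fg$, respectively.  Since
  $[[U(Y),L(X)],U(Y')]=U(YXY'+Y'XY)$, we have
  \begin{equation}
    \label{eq:triple}
    YXY'+Y'XY\in\cY\qquad\text{for } Y,Y'\in\cY,\ X\in\cX.
  \end{equation}
  The same holds with $\cX$ and $\cY$ interchanged.

  As in \cite{GM}, we obtain unipotent elements by comparing two
  transfer matrices.  Put $X_d=dAd^{-1}-A$.  From \eqref{eq:T},
  \begin{equation*}
    (g^{-1}\widehat dg)\,\widehat d^{-1}=e^{L(X_d)},\qquad
    \widehat d\,(g\widehat dg^{-1})^{-1}=e^{-U(DX_dD^{-1})}.
  \end{equation*}
  An algebraic group containing a unipotent element contains the
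  one-parameter group through it.  Hence $X_d\in\cX$ and
  $DX_dD^{-1}\in\cY$.

  Replace the $j$-th flux of $g$ by another point $b'\in\supp\mu$, and
  put $\omega=e^{i(b'-b)}$.  Then
  $d=\diag(1,\ldots,1,\omega,\ldots,\omega)$, with $j$ ones, and
  $X_d=(\bar\omega-1)[j,j+1]$.  So
  \begin{equation*}
    \cX_j=\{a\in\C\colon a[j,j+1]\in\cX\},\qquad
    \cY_j=\{a\in\C\colon a[j,j+1]\in\cY\}
  \end{equation*}
  are non-zero real subspaces of $\C$.  Conjugation by $\widehat d$
  shows that they are invariant under multiplication by $\bar\omega$.
  If $b'$ can be chosen so that $\omega\notin\R$, both equal $\C$.

  Otherwise $\supp\mu=\{b,b+\pi\}$, and we have $1\in\cX_j$ and
  $e^{-ib}\in\cY_j$.  If $b\in\pi\Z$, both spaces contain $\R=\F$.
  Suppose that $b\notin\pi\Z$.  For $a\in\cY_j$ and $c\in\cX_j$,
  formula \eqref{eq:triple} gives $a^2\bar c\in\cY_j$ and
  $c^2\bar a\in\cX_j$.  The first relation gives $e^{-2ib}\in\cY_j$, so
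  $\cY_j=\C$.  The second then gives $\cX_j=\C$.

  Thus $a[j,j+1]\in\cX\cap\cY$ for all $a\in\F$.  For distinct
  $i,j,k,l$, formula \eqref{eq:triple} with $Y=a[i,j]$, $X=1[j,k]$ and
  $Y'=1[k,l]$ produces $a[i,l]$.  Taking $k=j+1$ and $l=j+2$, we obtain
  $\cO\subset\cX\cap\cY$ by induction on $l-i$.
\end{proof}

For $W\geq3$ let $\cJ$ be the space of all Hermitian matrices with
entries in $\F$.  For $W=2$ let $\cJ=\R I+\cO$.  Denote by $G_0$ the
connected group generated by $e^{U(\cJ)}$ and $e^{L(\cJ)}$.  It is
given by the following table.
\begin{equation}
  \label{eq:table}
  \begin{array}{c|cc}
    & \F=\C & \F=\R\\ \hline
    W\geq3 & SU(W,W) & Sp(2W,\R)\\
    W=2 & Sp(4,\R) & SL(2,\R)\times SL(2,\R)
  \end{array}
\end{equation}
The last row requires a unitary change of basis in $\C^2$.  For
$\F=\C$ use the basis $(1,1)/\sqrt2$, $(i,-i)/\sqrt2$.  Then $\cJ$
consists of all real symmetric matrices, and $D_n$ is a scalar
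multiple of a rotation.  For $\F=\R$ use the basis $(1,\pm1)/\sqrt2$.
Then $\cJ$ consists of all real diagonal matrices, and $D_n$ either
fixes or swaps the two basis vectors.

Since $J=e^{-U(I)}e^{L(I)}e^{-U(I)}$, formula \eqref{eq:T} shows that
$T\in G_0$ for every real $E$.  The unitary matrices $\widehat D_n$
normalize $G_0$.  They lie in $U(1)G_0$ in three of the four cases,
and in an extension of $G_0$ of index two in the remaining one.

\begin{lemma}
  \label{lem:full}
  If $E\neq0$, then the Zariski closure $G$ of the group generated by
  the admissible matrices contains $G_0$.
\end{lemma}

\begin{proof}
  We keep the notation of the previous proof.  By Lemma~\ref{lem:odd}
  we have $e^{-L(A)}\in G$, so $G$ contains
  $h=ge^{-L(A)}=\widehat DJe^{-EL(I)}$.  Conjugating $L(\cO)$ by
  $h^{-1}$, we find that for every $X\in\cO$ the algebra $\fg$ contains
  \begin{equation*}
    e^{EL(I)}U(X)e^{-EL(I)}=U(X)-E\diag(X,-X)-E^2L(X).
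  \end{equation*}
  Since $E\neq0$, it contains $\diag(X,-X)$.  The commutators of this
  matrix with $U(Y)$ and $L(Y)$ show that $XY+YX\in\cX\cap\cY$ for all
  $X,Y\in\cO$.

  The choice $X=Y=1[i,j]$ gives $e_{ii}+e_{jj}$ whenever $i-j$ is odd.
  This finishes the proof for $W=2$.  Let $W\geq3$.  The choice
  $X=a[i,j]$, $Y=1[j,k]$ gives $a[i,k]$ for all $a\in\F$ and all
  distinct $i,k$ of equal parity.  Finally, \eqref{eq:triple} with
  $Y=Y'=1[1,3]$ and $X=e_{11}+e_{22}$ gives $e_{33}$, and hence every
  $e_{jj}$.  Thus $\cJ\subset\cX\cap\cY$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{item:nonzero}]
  By Lemma~\ref{lem:full} and the remarks preceding it, the Lie algebra
  of $G$ is that of $G_0$, possibly extended by $i\R I$.  Apply
  Theorem~\ref{thm:GM} to the groups in \eqref{eq:table}.  When the
  exponents are distinct, $\gamma_W>\gamma_{W+1}=-\gamma_W$.
\end{proof}

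\subsection{The band center}

Let $V_+\subset\C^{2W}$ consist of the pairs $(u,w)$ with $u$ supported
on even indices and $w$ on odd indices.  Let $V_-$ be its orthogonal
complement.  We identify each of these spaces with $\C^W$ by
$(u,w)\mapsto u+w$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{item:zero}]
  At $E=0$ we have $T(u,w)=(-Au-w,u)$.  Hence every $T_n$ interchanges
  $V_+$ and $V_-$, with determinants of modulus one.  Let
  $\alpha_1\geq\cdots\geq\alpha_W$ be the exponents of $\Phi_N|_{V_+}$.
  Since $\Phi_N|_{V_-}=\Phi_{[1,N)}|_{V_+}\circ T_0|_{V_-}$, the
  exponents on $V_-$ are the same.

  On the other hand, $J$ maps $V_-$ unitarily onto $V_+$, and
  $\Phi_N^*J\Phi_N=J$.  For even $N$ this shows that $\Phi_N|_{V_-}$ is
  unitarily equivalent to the inverse adjoint of $\Phi_N|_{V_+}$.  So
  the exponents on $V_-$ are also the numbers $-\alpha_j$, and
  therefore $\alpha_j=-\alpha_{W+1-j}$.

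  It remains to show that the $\alpha_j$ are distinct.  Write
  $g'=\widehat dg$.  The group generated by the products of two
  admissible matrices contains
  \begin{equation*}
    \widehat d=(g'g)(gg)^{-1},\qquad
    g^{-1}\widehat dg=(gg)^{-1}(gg'),\qquad
    g\widehat dg^{-1}=(gg')(gg)^{-1},
  \end{equation*}
  so Lemma~\ref{lem:odd} applies to its Zariski closure.  For $i$ even
  and $j$ odd, $U(a[i,j])$ acts on $V_+$ as $ae_{ij}$, and $L(a[j,i])$
  acts as $ae_{ji}$.  These matrices, with $a\in\F$, generate
  $\mathfrak{sl}(W,\F)$ as a real Lie algebra.  Thus the Zariski
  closure associated with the independent matrices
  $T_{2n+1}T_{2n}|_{V_+}$ contains $SL(W,\F)$, and it is contained in
  $\{M\in GL(W,\F)\colon|\det M|=1\}$.  Theorem~\ref{thm:GM} completes
  the proof.
\end{proof}

\subsection{Large deviations}

We need estimates that are locally uniform in the energy.

\begin{lemma}
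  \label{lem:LD}
  Suppose that either
  \begin{enumerate}
  \item[(a)] $E_0\neq0$, or
  \item[(b)] $E_0=0$, $W$ is even, and $\mu$ has a bounded density.
  \end{enumerate}
  Write $S_k=S_k(E_0)$.  For every $\eps>0$ there are a closed interval
  $\mathcal{I}$ with $E_0$ in its interior and constants $C,c>0$ such
  that, for all $N$ and $k$,
  \begin{align}
    \label{eq:upper}
    \Prob\Big(\sup_{E\in\mathcal{I}}\|\Lambda^k\Phi_N(E)\|
    >e^{N(S_k+\eps)}\Big)&\leq Ce^{-cN},\\
    \label{eq:lower}
    \sup_{E\in\mathcal{I}}\,\Prob\Big(\|\Lambda^W\Phi_N(E)\|
    \leq e^{N(S_W-\eps)}\Big)&\leq Ce^{-cN}.
  \end{align}
\end{lemma}

The matrices $T_n^{\pm1}$ are uniformly bounded for $E$ in a bounded
set.  So it suffices to prove the lemma for $N$ divisible by a fixed
integer $\ell$, which may depend on $\eps$.

\begin{proof}[Proof of \eqref{eq:upper}]
  Choose $\ell$ with
  $\Ex\log\|\Lambda^k\Phi_\ell(E_0)\|<\ell(S_k+\eps/2)$.  By uniform
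  continuity, the same bound holds for
  $\Ex\sup_{E\in\mathcal{I}}\log\|\Lambda^k\Phi_\ell(E)\|$ if
  $\mathcal{I}$ is short.  Split $\Phi_N$ into independent blocks of
  length $\ell$, and apply submultiplicativity and Hoeffding's
  inequality.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower} in case \textup{(a)}]
  Let $\cK$ be the set of unit $W$-vectors representing the planes in
  the $G_0$-orbit of $\C^W\oplus0$.  The stabilizer of this plane is a
  parabolic subgroup, so $\cK$ is compact.  The matrices
  $\widehat D_n$ fix the plane and normalize $G_0$.  Hence the orbit is
  invariant under $T_n(E)$ for every real $E$.  The matrix $\Phi_N$ is
  a unitary matrix times an element of $G_0$, so the Cartan
  decomposition in $G_0$ gives
  \begin{equation}
    \label{eq:Cartan}
    \|\Lambda^W\Phi_N\|=\max_{v\in\cK}\|\Phi_Nv\|.
  \end{equation}

  Apply Theorem~\ref{thm:FK} to $\Lambda^WT_n(E_0)$.  By
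  Lemma~\ref{lem:full}, the subspace $\mathcal{L}$ is invariant under
  $G_0$.  If it met $\cK$, it would contain $\cK$, and
  \eqref{eq:Cartan} would grow at a rate smaller than $S_W$.  Therefore
  $N^{-1}\Ex\log\|\Phi_N(E_0)v\|\to S_W$ for each $v\in\cK$.

  We claim that for some $\ell$
  \begin{equation}
    \label{eq:drift}
    \min_{v\in\cK}\Ex\log\|\Phi_\ell(E_0)v\|>\ell(S_W-\eps/2).
  \end{equation}
  Suppose not, and let $v_\ell$ be minimizers.  Average the laws of
  $\Phi_nv_\ell/\|\Phi_nv_\ell\|$ over $0\leq n<\ell$.  A weak limit
  point $\rho$ of these averages is a stationary measure on $\cK$ with
  $\int\Ex\log\|T_0v\|\,d\rho\leq S_W-\eps/2$.  By stationarity this
  integral equals $N^{-1}\int\Ex\log\|\Phi_Nv\|\,d\rho$ for every $N$.
  The latter tends to $S_W$ by dominated convergence, a contradiction.

  By continuity, \eqref{eq:drift} remains true with $E_0$ replaced by
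  any $E$ in a short interval $\mathcal{I}$.  For such $E$ and
  $v\in\cK$, the sequence $\log\|\Phi_{m\ell}(E)v\|$ has bounded
  increments with conditional means at least $\ell(S_W-\eps/2)$.
  Azuma's inequality gives \eqref{eq:lower}.
\end{proof}

This argument fails at $E_0=0$, where $\cK$ contains planes that grow
slowly, such as $V_+$.  Instead we use the fluxes in every $\ell$-th
column to cut the product into independent scalar factors.  We need a
standard consequence of Mahler's coefficient bound \cite{Mah}.

\begin{lemma}
  \label{lem:Mahler}
  Let $\mu$ have a bounded density, and let $z_1,\ldots,z_m$ be
  independent copies of $e^{iB_{0,1}}$.  Let $q$ be a polynomial of
  degree at most $W$ in each variable, and let $a\neq0$ be one of its
  coefficients.  Then
  \begin{equation*}
    \Ex|q(z_1,\ldots,z_m)|^{-s}\leq C_0^{ms}|a|^{-s},
    \qquad 0<s\leq\frac1{2W},
  \end{equation*}
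  where $C_0$ depends only on $W$ and $\mu$.  In particular,
  $\Ex\log|q|\geq\log|a|-m\log C_0$.
\end{lemma}

\begin{proof}
  By conditioning, it suffices to treat $m=1$.  If
  $q=q_0\prod_i(z-r_i)$, then
  $|a|\leq2^W|q_0|\prod_i\max(1,|r_i|)$.  The expectation of
  $(\max(1,|r|)/|z_1-r|)^{1/2}$ is bounded uniformly in $r\in\C$, so the
  first claim follows from H\"older's inequality.  The second follows
  from Jensen's inequality.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower} in case \textup{(b)}]
  Write $W=2p$.  Let $\delta_j$ and $\delta_j'$ be the standard bases
  of the two summands of $\C^W\oplus\C^W$, and put
  \begin{equation*}
    \xi=\delta_1\wedge\cdots\wedge\delta_p\wedge
    \delta_1'\wedge\cdots\wedge\delta_p',
    \qquad F_N(E)=\langle\xi,\Phi_N(E)\xi\rangle.
  \end{equation*}
  Then $|F_N|\leq\|\Lambda^W\Phi_N\|$, and $F_N$ is a polynomial of
  degree at most $W$ in each $z_{n,j}=e^{iB_{n,j}}$.

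  \emph{Step 1: decoupling.}  The matrix $\Lambda^W\widehat D_n$
  multiplies each basis $W$-vector by a monomial.  The power of
  $z_{n,j}$ in this monomial is the number of factors with index
  greater than $j$.  So the monomial determines how often each index
  occurs, and no other basis vector has the same monomial as $\xi$.

  Write $\Phi_{[(i-1)\ell,i\ell)}=\widehat D_{i\ell-1}Y_i$, and regard
  $F_{m\ell}$ as a polynomial in the variables of the columns
  $\ell-1,2\ell-1,\ldots,m\ell-1$.  By the preceding observation, one
  of its coefficients is $\prod_{i=1}^m\langle\xi,Y_i\xi\rangle$.  The
  moduli of these factors are independent copies of $|F_\ell|$.
  Lemma~\ref{lem:Mahler} gives, for every real $E$,
  \begin{equation}
    \label{eq:decouple}
    \Ex|F_{m\ell}(E)|^{-s}\leq\big(C_1^s\,\Ex|F_\ell(E)|^{-s}\big)^m,
    \qquad C_1=C_0^{W-1}.
  \end{equation}

  \emph{Step 2: growth at $E=0$.}  We show that
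  \begin{equation}
    \label{eq:growth}
    \Ex\log|F_\ell(0)|\geq\ell S_W-C_2
  \end{equation}
  for all large $\ell$.  For each $j$, one of $\delta_j,\delta_j'$ lies
  in $V_+$ and the other in $V_-$.  Hence $\xi$ belongs to
  $\cW=\Lambda^pV_+\wedge\Lambda^pV_-$.  This space is invariant under
  the matrices $T_n(0)$ and their adjoints.  Its top exponent is
  $2(\alpha_1+\cdots+\alpha_p)=S_W$.

  The real Lie algebra generated by $U(\cO)$ and $L(\cO)$ is a copy of
  $\mathfrak{sl}(W,\C)$.  It acts on $V_+$ by the defining
  representation and on $V_-$ by its conjugate dual.  The two simple
  summands of its complexification therefore act separately on the two
  factors of $\cW$, and $\cW$ is irreducible.

  Let $\cW_r\subset\cW$ be the span of the vectors $Z\xi$, where $Z$
  runs over the products of $r$ admissible matrices.  The dimension of
  $\cW_r$ does not decrease with $r$.  So for large $r$, every
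  admissible matrix maps $\cW_r$ onto $\cW_{r+1}$.  It follows that for
  large $r$ the space $\cW_r$ is invariant under each $\widehat d$,
  $d\in\Delta$, and then also under $g^{-1}\widehat dg$ and
  $g\widehat dg^{-1}$.  Lemma~\ref{lem:odd}, applied to the stabilizer
  of $\cW_r$, gives $\cW_r=\cW$.  In the same way, for large $r$ the
  span of the vectors $Z^*\xi$ is invariant under the adjoints of these
  matrices.  Its orthogonal complement in $\cW$ is then a proper
  invariant subspace, so this span is also $\cW$.

  Fix such an $r$.  For a linear map $Y$ on $\cW$, regard
  $\langle\xi,Z'YZ\xi\rangle$ as a polynomial in the variables of two
  products $Z,Z'$ of length $r$.  It vanishes identically only if
  $Y=0$.  By equivalence of norms, it has a coefficient of modulus at
  least $c\|Y\|$.  Take $Y=\Phi_{[r,\ell-r)}|_{\cW}$ and apply
  Lemma~\ref{lem:Mahler} conditionally on $Y$.  This gives
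  \begin{equation*}
    \Ex\log|F_\ell(0)|
    \geq\Ex\log\big\|\Phi_{\ell-2r}|_{\cW}\big\|-C
    \geq(\ell-2r)S_W-C,
  \end{equation*}
  where the last step uses subadditivity.  This is \eqref{eq:growth}.

  \emph{Step 3: conclusion.}  Choose $\ell$ so large that
  $\Ex\log|F_\ell(0)|-\log C_1>\ell(S_W-\eps/2)$.  Then for a
  sufficiently small $s\leq1/(4W)$ the inequality
  \begin{equation*}
    C_1^s\,\Ex|F_\ell(E)|^{-s}<e^{-s\ell(S_W-\eps/2)}
  \end{equation*}
  holds at $E=0$.  By Lemma~\ref{lem:Mahler}, $\Ex|F_\ell(E)|^{-2s}$ is
  bounded for $E$ near $0$.  So the left side is continuous at $E=0$,
  and the inequality holds on an interval $\mathcal{I}$.  For
  $E\in\mathcal{I}$, formula \eqref{eq:decouple} and Markov's
  inequality give
  \begin{equation*}
    \Prob\big(|F_{m\ell}(E)|\leq e^{m\ell(S_W-\eps)}\big)
    \leq e^{-sm\ell\eps/2}.\qedhere
  \end{equation*}
\end{proof}

\subsection{Localization}

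We first note that a given energy is almost surely not an eigenvalue.
Indeed, the corresponding spectral projection has trace at most $2W$,
while the expected traces of its infinitely many diagonal blocks are
all equal.

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{item:loc} and
  \eqref{item:even}]
  Let $E_0$ be as in Lemma~\ref{lem:LD}.  By
  parts~\eqref{item:nonzero} and \eqref{item:zero},
  $\gamma=\gamma_W(E_0)>0$.  Let $\mathcal{I}$ be the interval given by
  the lemma for $\eps=\gamma/8$.  Fix $x,y$ with $|x-y|\geq2$, and put
  $N=\lfloor|x-y|/2\rfloor$.  Define the set of resonant energies
  \begin{equation*}
    \cB_x=\left\{E\in\mathcal{I}\colon
      \|\Lambda^W\Phi_{[x-N,x+N)}(E)\|_{\mathrm{HS}}
      \leq e^{2N(S_W-\eps)}\right\},
  \end{equation*}
  using the Hilbert--Schmidt norm, and define $\cB_y$ likewise.

  We exclude common resonances by a degree count, as in \cite{JZ,MS}.
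  The square of the norm above is a real polynomial in $E$ of degree at
  most $4WN$.  Hence each of $\cB_x$, $\cB_y$ is a union of at most
  $4WN+1$ closed intervals.  If the two sets meet, one of them contains
  a left endpoint of a component of the other.  The sets are
  independent, so conditioning and \eqref{eq:lower} give
  \begin{equation*}
    \Prob(\cB_x\cap\cB_y\neq\emptyset)\leq2(4WN+1)Ce^{-2cN}.
  \end{equation*}

  Now apply \eqref{eq:upper}, with $k=W-1$ and $k=W$, to the four
  intervals of length $N$ adjacent to $x$ and $y$.  By
  Lemma~\ref{lem:three}, the following holds outside an event of
  probability $Ce^{-cN}$, with new constants.  For every
  $E\in\mathcal{I}$ there is $u\in\{x,y\}$ such that every solution of
  $\Psi_{n+1}=T_n(E)\Psi_n$ on $[u-N,u+N)$ satisfies
  \begin{equation}
    \label{eq:decay}
    \|\Psi_u\|\leq Ce^{-\gamma N/2}
    \big(\|\Psi_{u-N}\|+\|\Psi_{u+N}\|\big).
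  \end{equation}
  Here we used $(S_W+S_{W-1}+2\eps)-2(S_W-\eps)=-\gamma/2$.

  Let $H^R$ be the restriction of $H$ to $[-R,R]$, where $R$ is large.
  Summing over an orthonormal eigenbasis of $H^R$, we have
  $\sum_\psi\|\Psi_n\|^2\leq2W$ for every $n$.  Let $Q^R$ be the sum of
  $\|\Psi_x\|\|\Psi_y\|$ over the eigenvectors with eigenvalue in
  $\mathcal{I}$.  By the Cauchy--Schwarz inequality, $Q^R\leq2W$
  always, and $Q^R\leq8WCe^{-\gamma N/2}$ on the event where
  \eqref{eq:decay} is available.  Hence $\Ex\,Q^R\leq Ce^{-c|x-y|}$,
  uniformly in $R$.

  Let $\mathcal{I}^\circ$ be the interior of $\mathcal{I}$.  By
  regularity of the spectral measures, the supremum defining
  $Q(x,y;\mathcal{I}^\circ)$ can be restricted to continuous $f$.  For
  such $f$ we have $f(H^R)_{xy}\to f(H)_{xy}$.  Thus
  $Q(x,y;\mathcal{I}^\circ)\leq\liminf_RQ^R$, and Fatou's lemma proves
  \eqref{eq:EDL} for $K=\mathcal{I}^\circ$.  Since $Q$ is subadditive
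  in $K$, a finite covering gives \eqref{eq:EDL} for every compact
  $K\subset\R\setminus\{0\}$.  In case (b) we can cover all of
  $[-4,4]$, which proves part~\eqref{item:even}.

  The spectral consequences of \eqref{eq:EDL} are standard
  \cite[Chap.~7]{AW}.  Almost surely, for every $x$ and every compact
  $K\subset\R\setminus\{0\}$, the correlator $Q(x,y;K)$ decays
  exponentially in $y$.  The RAGE theorem then excludes continuous
  spectrum.  Taking $f=\mathbf{1}_{\{E\}}$, we see that the columns of
  the eigenprojection of any eigenvalue $E\neq0$ decay exponentially.
  These columns span the eigenspace, which is finite dimensional.
  Finally, $0$ is almost surely not an eigenvalue.
\end{proof}

\subsection{Odd width}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{item:odd}]
  By part~\eqref{item:zero}, zero is a Lyapunov exponent at $E=0$.  By
  the two-sided Oseledets theorem, almost surely there is a non-zero
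  solution of $H\psi=0$ with $\|\psi_y\|\leq e^{o(|y|)}$ as
  $y\to\pm\infty$.  For $\eta>0$ put
  \begin{equation*}
    R_\eta=\eta(\eta+iH)^{-1}
    =\eta\int_0^\infty e^{-\eta t}e^{-itH}\,dt.
  \end{equation*}
  By the Combes--Thomas estimate \cite[Chap.~10]{AW}, the blocks of
  $R_\eta$ decay exponentially away from the diagonal.  So we may apply
  $R_\eta$ to the identity $(\eta+iH)\psi=\eta\psi$, and we obtain
  \begin{equation}
    \label{eq:reproduce}
    \psi_x=\sum_y(R_\eta)_{xy}\psi_y.
  \end{equation}
  Since $0$ is almost surely not an eigenvalue, $R_\eta\to0$ strongly
  as $\eta\to0$.  Also,
  $\|(R_\eta)_{xy}\|\leq\sup_t\|(e^{-itH})_{xy}\|$.

  Suppose that the sum in \eqref{eq:deloc} is finite for some $\eps>0$.
  By stationarity, almost surely
  $\sum_y\sup_t\|(e^{-itH})_{xy}\|\,\|\psi_y\|<\infty$ for every $x$.
  Dominated convergence in \eqref{eq:reproduce} then gives $\psi=0$, a
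  contradiction.
\end{proof}

\section{Examples and applications}

\subsection{An example: the ladder with random signs}

Let $W=2$, and let each flux be $0$ or $\pi$ with probability $1/2$.
After a gauge transformation the horizontal amplitudes equal $1$, and
the rungs carry independent fair signs $\sigma_n$.  The functions that
are even, or odd, under the exchange of the two legs form invariant
subspaces.  On them $H$ acts as
\begin{equation*}
  (h_\pm u)_n=u_{n+1}+u_{n-1}\pm\sigma_nu_n.
\end{equation*}
These two Bernoulli--Anderson operators have the same law, so
$\gamma_1(E)=\gamma_2(E)$ for every $E$.  Thus the exception in
Theorem~\ref{thm:main}\eqref{item:nonzero} cannot be omitted.

At $E=0$, a deterministic change of signs turns $h_\pm u=0$ into the
random Fibonacci recurrence $t_{n+1}=t_{n-1}\pm t_n$.  The positive
exponent provided by Theorem~\ref{thm:main}\eqref{item:zero} is
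therefore the logarithm of Viswanath's constant \cite{Vis},
\begin{equation*}
  \gamma_2(0)=\log1.13198824\ldots
\end{equation*}

\subsection{An application: spreading of wave packets}

Let $\varphi$ be a unit vector supported in the column $n=0$, and let
$K\subset\R$ be a Borel set.  The $q$-th moment of the part of the
wave packet with energies in $K$ is
\begin{equation*}
  M_q(t;K)=\sum_{y\in\Z}|y|^q\,
  \big\|\big(e^{-itH}\mathbf{1}_K(H)\varphi\big)_y\big\|^2.
\end{equation*}
Since $Q\leq1$, we have $\sup_tM_q(t;K)\leq\sum_y|y|^qQ(y,0;K)$.  By
Theorem~\ref{thm:main}\eqref{item:loc},
\begin{equation*}
  \Ex\,\sup_{t\in\R}M_q(t;K)<\infty
\end{equation*}
for every $q>0$, every $W\geq2$, every law $\mu$ that is not a point
mass, and every compact $K$ that avoids the band center.  For even $W$
and a flux with bounded density, the same holds with $K=\R$.

\begin{thebibliography}{BMSA}

\bibitem[AW]{AW} M.~Aizenman and S.~Warzel, \emph{Random Operators:
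    Disorder Effects on Quantum Spectra and Dynamics}, Graduate Studies
  in Mathematics 168, Amer. Math. Soc., 2015.

\bibitem[BQ]{BQ} Y.~Benoist and J.-F. Quint, \emph{Random Walks on
    Reductive Groups}, Springer, 2016.

\bibitem[BMSA]{BMSA} P.~W. Brouwer, C.~Mudry, B.~D. Simons and
  A.~Altland, \emph{Delocalization in coupled one-dimensional chains},
  Phys. Rev. Lett. \textbf{81} (1998), 862--865.

\bibitem[EH]{EH} L.~Erd\H{o}s and D.~Hasler, \emph{Wegner estimate for
    random magnetic Laplacians on $\Z^2$}, Ann. Henri Poincar\'e
  \textbf{13} (2012), 1719--1731.

\bibitem[FK]{FK} H.~Furstenberg and Y.~Kifer, \emph{Random matrix
    products and measures on projective spaces}, Israel J. Math.
  \textbf{46} (1983), 12--32.

\bibitem[GM]{GM} I.~Ya. Goldsheid and G.~A. Margulis, \emph{Lyapunov
    indices of a product of random matrices}, Russian Math. Surveys
  \textbf{44} (1989), no.~5, 11--71.

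\bibitem[GR]{GR} Y.~Guivarc'h and A.~Raugi, \emph{Fronti\`ere de
    Furstenberg, propri\'et\'es de contraction et th\'eor\`emes de
    convergence}, Z. Wahrsch. Verw. Gebiete \textbf{69} (1985),
  187--242.

\bibitem[JZ]{JZ} S.~Jitomirskaya and X.~Zhu, \emph{Large deviations of
    the Lyapunov exponent and localization for the 1D Anderson model},
  Comm. Math. Phys. \textbf{370} (2019), 311--324.

\bibitem[KLS]{KLS} A.~Klein, J.~Lacroix and A.~Speis,
  \emph{Localization for the Anderson model on a strip with singular
    potentials}, J. Funct. Anal. \textbf{94} (1990), 135--155.

\bibitem[KNNN]{KNNN} F.~Klopp, S.~Nakamura, F.~Nakano and Y.~Nomura,
  \emph{Anderson localization for 2D discrete Schr\"odinger operators
    with random magnetic fields}, Ann. Henri Poincar\'e \textbf{4}
  (2003), 795--811.

\bibitem[LSS]{LSS} A.~W.~W. Ludwig, H.~Schulz-Baldes and M.~Stolz,
  \emph{Lyapunov spectra for all ten symmetry classes of
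    quasi-one-dimensional disordered systems of non-interacting
    fermions}, J. Stat. Phys. \textbf{152} (2013), 275--304.

\bibitem[MS]{MS} D.~Macera and S.~Sodin, \emph{Anderson localisation
    for quasi-one-dimensional random operators}, Ann. Henri Poincar\'e
  \textbf{23} (2022), 4227--4247.

\bibitem[Mah]{Mah} K.~Mahler, \emph{On some inequalities for
    polynomials in several variables}, J. London Math. Soc. \textbf{37}
  (1962), 341--344.

\bibitem[MW]{MW} J.~Miller and J.~Wang, \emph{Passive scalars, random
    flux, and chiral phase fluids}, Phys. Rev. Lett. \textbf{76}
  (1996), 1461--1464.

\bibitem[MBF]{MBF} C.~Mudry, P.~W. Brouwer and A.~Furusaki,
  \emph{Random magnetic flux problem in a quantum wire}, Phys. Rev. B
  \textbf{59} (1999), 13221--13234.

\bibitem[Nak]{Nak} S.~Nakamura, \emph{Lifshitz tail for 2D discrete
    Schr\"odinger operator with random magnetic field}, Ann. Henri
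  Poincar\'e \textbf{1} (2000), 823--835.

\bibitem[Sha]{Sha} J.~Shapiro, \emph{Incomplete localization for
    disordered chiral strips}, J. Math. Phys. \textbf{64} (2023),
  081902.

\bibitem[Vis]{Vis} D.~Viswanath, \emph{Random Fibonacci sequences and
    the number $1.13198824\ldots$}, Math. Comp. \textbf{69} (2000),
  1131--1155.

\end{thebibliography}

\end{document}
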